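\documentclass{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{defn}[thm]{Definition}
\newdefinition{rmk}[thm]{Remark}
\newdefinition{ex}[thm]{Example}
\newproof{proof}{Proof}

\newcommand{\F}{\mathbf F_p}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\wH}{\widetilde H}

\title{Labelled complexes and cohomologically rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every simply connected finite complex $Y$ is both a skeleton and a retract of a complex $X$ of finite type whose $p$-completion is determined, for every prime $p$, by the graded ring $H^*(X;\F)$ alone. Neither Steenrod operations nor higher operations need be specified. In particular, every strongly homotopy multiplicative structure that occurs on the mod $p$ cohomology of such a complex $Y$ is forced by the cup product of a larger space. The rational analogue is false. For a fixed prime, we also construct a finitely generated algebra all of whose realizations agree with $Y$ in a prescribed range, and we reduce the realization problem for homomorphisms of cohomology rings to Steenrod's realization problem for finitely generated algebras. The proofs combine Lannes' functor $T$ with the solution of the Hopf invariant one problem.
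\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a space retains only a small part of its cochain algebra. The rest is recorded by higher homotopies. These include the homotopies that make a chain map strongly homotopy multiplicative, those that make the diagonal strongly homotopy comultiplicative~\cite{GM}, and ultimately a full $E_\infty$-structure, which determines the $p$-completion of a simply connected space of finite type~\cite{Mandell}. Hess and Scott~\cite{HS} organize strongly homotopy morphisms by means of co-rings over operads. Parent's appendix to their article shows how much can depend on these morphisms: it exhibits a chain coalgebra that has the cohomology ring and the Steenrod operations of a space, but is not quasi-isomorphic to the chains on any space.

Behind such constructions lies the question of when the higher structure is really needed. Say that a space $X$ is \emph{$p$-rigid} if $X'^{\wedge}_p\simeq X^\wedge_p$ for every space $X'$ such that $H^*(X';\F)\cong H^*(X;\F)$ as graded rings. In characteristic zero, the analogous condition is very restrictive. Every simply connected rational cohomology ring has a formal realization, so a rigid space is formal, and so are all of its retracts.

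The purpose of this article is to show that no restriction of this kind exists in characteristic $p$. The main result is the following (Theorem~\ref{thm:rigid}).

\begin{thm}\label{thm:A}
Let $Y$ be a simply connected finite complex, and let $N$ be an integer. There is a simply connected complex $X$ of finite type, obtained from $Y$ by attaching cells of dimension at least $N$, that retracts onto $Y$ and is $p$-rigid for every prime $p$.
\end{thm}

Thus every simply connected complex of finite type agrees, in any prescribed range of dimensions, with one that is rigid at all primes. Higher Bocksteins, Massey products and attaching maps of arbitrarily high Adams filtration can all be forced by cup products in higher degrees. We show moreover that every ring isomorphism $H^*(X';\F)\cong H^*(X;\F)$ is induced by an equivalence, after a rescaling that is unavoidable when $p$ is odd.

If only $Y$ is to be forced, and only at one prime, then finitely many generators and relations suffice (Theorem~\ref{thm:noeth}).

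\begin{thm}\label{thm:B}
Let $Y$ and $N$ be as above, and let $p$ be a prime. There is a realizable, finitely generated graded $\F$-algebra $H$ such that every space $X'$ with $H^*(X';\F)\cong H$ admits an $(N-1)$-connected map $Y^\wedge_p\to X'^{\wedge}_p$.
\end{thm}

For example, for each element of the homotopy groups of a simply connected sphere, there is a finitely generated $\mathbf F_2$-algebra whose realizations all begin, after $2$-completion, with the mapping cone of that element.

Steenrod asked which graded algebras are cohomology rings~\cite{Steenrod}. Our third result shows that this problem contains the corresponding problem for morphisms. We state it here for $p=2$; Theorem~\ref{thm:maps} treats all primes.

\begin{thm}\label{thm:C}
To each ring homomorphism $f:H^*(Y_0;\mathbf F_2)\to H^*(Y_1;\mathbf F_2)$, where $Y_0$ and $Y_1$ are simply connected finite complexes, is associated a finitely generated algebra $H_f$ that is the cohomology ring of a space if and only if $f$ is induced by a map $Y_1\to (Y_0)^\wedge_2$. The algebra $H_f$ is obtained by gluing along $f$ two algebras that depend only on $Y_0$ and on $Y_1$, respectively.
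\end{thm}

In Section~\ref{sec:prelim} we collect the results that we need concerning Lannes' functor $T$, $p$-profinite spaces and cohomology operations.

Section~\ref{sec:labels} introduces our main tool, the notion of a \emph{labelled extension} of a complex. By multiplying the members of a finite diagram of complexes by highly connected quotients of classifying spaces, we hide the diagram in the high-degree part of a single cohomology ring.

In Section~\ref{sec:steenrod} we use one kind of label to make the cup product determine the Steenrod operations in a given range. Once these are known, the functor $T$ applied to a second kind of label recovers from any realization a diagram of spaces with the same cohomology as the hidden one.

In Section~\ref{sec:shadows} we compare the two diagrams. There is always a natural map from the original diagram to the recovered one, but this map could a priori be trivial. We show that if the diagram is rich enough, then triviality would contradict the decomposition of $\Sq^{16}$ or of $P^p$ by secondary operations. This step has no rational counterpart.

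The three theorems are proved in Section~\ref{sec:rigid}. The appendix contains the proof of an algebraic lemma on extensions of Steenrod operations.

\subsection{Comparison to other approaches}

The study of the realizations of a given ring by obstruction theory was carried out rationally by Halperin and Stasheff~\cite{HalSta}. At a prime, the model for later uniqueness theorems is the work of Dwyer, Miller and Wilkerson~\cite{DMW} on classifying spaces, extended by Notbohm~\cite{Notbohm}. That line of research led to the solution of Steenrod's problem for polynomial rings by Andersen and Grodal~\cite{AG}. Uniqueness is also known for the classifying spaces of certain finite $p$-groups; see~\cite{DRV}. These theorems concern particular families of spaces, and they generally take the Steenrod operations, and sometimes the higher Bocksteins, as part of the data. Aguad\'e, Broto and Notbohm~\cite{ABN} showed that uniqueness can fail for very small algebras with nilpotent elements. We know of no earlier uniqueness theorem for a class of spaces that contains every simply connected finite complex as a retract.

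Mandell's theorem~\cite{Mandell} is complementary to Theorem~\ref{thm:A}. It obtains a complete invariant by enriching the algebraic structure, whereas we keep only the cup product and enlarge the space.

Several of our methods are borrowed. The use of $T$ to extract a diagram of spaces from a cohomology algebra comes from~\cite{DMW,DWdec}, and Lemma~\ref{lem:torsion} is a form of the localization principle of Dwyer and Wilkerson~\cite{DWSmith}. Labelled extensions are a variant of Davis--Januszkiewicz spaces and polyhedral products~\cite{DJ,BBCG}. Wilkerson extended Steenrod operations to rings of fractions in~\cite{Wil77}, and our final compactness argument is of the kind used in~\cite{Wil76}. The role of Hopf invariant one is reminiscent of its role in Schwede's rigidity theorem for the stable homotopy category~\cite{Schwede}, although the functors considered here are not assumed to be exact.

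\subsection{Notation}

Unless stated otherwise, a prime $p$ is fixed and $H^*$ denotes cohomology with coefficients in $\F$. An \emph{algebra} is a nonnegatively graded, graded-commutative $\F$-algebra, and its elements are taken to be homogeneous. For $\lambda\in\F^\times$, every algebra has an automorphism
$$t_\lambda(x)=\lambda^{|x|}x,$$
which commutes with all algebra morphisms. We set $\epsilon=2$ if $p$ is odd. If $p=2$, we set $\epsilon=1$, $P^i=\Sq^i$ and $\beta=\Sq^1$.

A \emph{complex} is a CW complex. It is of \emph{finite type} if its skeleta are finite. We write $K_n=K(\Z/p,n)$, with fundamental class $\iota_n$, and $BT=\mathbf CP^\infty\times\mathbf CP^\infty$. The standard generators of $H^*B\Z/p$ are $w$, of degree $1$, and $v=\beta w$. The letter $V$ denotes a finite elementary abelian $p$-group, and $X^\wedge_p$ is the Bousfield--Kan completion~\cite{BK}.

\section{Lannes' functor and profinite spaces}\label{sec:prelim}

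In this section we state the known results on which the rest of the article depends.

\subsection{The functor $T$}

The functor $T_V$ is the left adjoint of $H^*BV\otimes-$ on unstable modules over the Steenrod algebra. We use the following properties~\cite{Lannes,Schwartz}. The functor $T_V$ is exact and commutes with tensor products. It preserves unstable algebras and is left adjoint to $H^*BV\otimes -$ on that category as well. If $M$ is finite, then $T_VM=M$, and
$$T_VH^*B\Z/p=\prod_{\chi\in\Hom(V,\Z/p)}H^*B\Z/p .$$
A \emph{point} of an unstable algebra $H$ is a morphism of unstable algebras $H\to H^*BV$. The points form a profinite set, and $(T_VH)^0$ is its ring of continuous $\F$-valued functions.

For $a\in H$ of even degree, let $e_a\in (T_VH)^0$ be the characteristic function of the set of points $f$ such that $f(a)$ is not nilpotent.

\begin{lem}\label{lem:torsion}
Let $M$ be an unstable module with a compatible action of $H$. If every element of $M$ is annihilated by a power of $a$, then $e_aT_VM=0$.
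\end{lem}

\begin{proof}
The projection $T_VM\to e_aT_VM$ is adjoint to a map $M\to H^*BV\otimes e_aT_VM$, which is linear over the unit $\eta:H\to H^*BV\otimes T_VH$. The component of $\eta(a)$ in $H^*BV\otimes(T_VH)^0$ is the locally constant function $f\mapsto f(a)$. A nonnilpotent element of $H^*BV$ is not a zero divisor. Considering the terms of lowest degree in the second factor, we see that $\eta(a)$ acts injectively on $H^*BV\otimes e_aT_VM$. The adjoint of the projection is therefore zero, and so is the projection. \qed
\end{proof}

\subsection{Profinite spaces}

A space is \emph{$p$-finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all of which are finite $p$-groups. A \emph{profinite space} will mean a pro-object in the $\infty$-category of $p$-finite spaces. Its cohomology is the colimit of the cohomologies of its terms. Diagrams of profinite spaces are homotopy coherent, and their limits and colimits are homotopy limits and colimits. The completion functor $X\mapsto\widehat X$ has a right adjoint, which sends a profinite space $F$ to its limit $|F|$. A map from a space $X$ to $F$ means a map $X\to|F|$.

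The following facts are standard; see~\cite{Morel93,Morel96,Lurie}.
\begin{enumerate}
\item[(P1)] A map of profinite spaces that induces an isomorphism in cohomology is an equivalence. We have $H^*\widehat X=H^*X$. If $X$ is connected and $H^*X$ is of finite type, then $|\widehat X|\simeq X^\wedge_p$.
\item[(P2)] The natural map $T_VH^*F\to H^*\Map(BV,F)$ is an isomorphism, where the mapping space is formed termwise. Each idempotent $e\in H^0F$ determines a summand of $F$ with cohomology $eH^*F$.
\item[(P3)] If $F\to BV$ makes $H^*F$ a free $H^*BV$-module, then its fibre has cohomology $H^*F\otimes_{H^*BV}\F$.
\item[(P4)] If $H^0F=\F$ and $H^iF=0$ for $0<i<N$, then $|F|$ is $(N-1)$-connected.
\item[(P5)] If $X$ is a complex of finite type, then $[X,|F|]$ is a profinite set, and the classes inducing a given homomorphism in cohomology form a closed subset. Moreover $[X,|F|]=\lim_k[X^{(k)},|F|]$.
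\end{enumerate}
For $p$-finite spaces, (P2) is the theorem of Lannes~\cite{Lannes} (see also~\cite{DFS}), and (P3) follows from the convergence of the Eilenberg--Moore spectral sequence~\cite{Dwyer}. Both statements pass to filtered colimits. Facts (P4) and (P5) rest on the commutation of homotopy groups with cofiltered limits of spaces whose homotopy groups are finite.

\subsection{Cohomology operations}

Set $\Theta=\Sq^{16}$ if $p=2$ and $\Theta=P^p$ if $p$ is odd, and let $d$ be the degree of $\Theta$. The operation $\Theta$ is indecomposable in the Steenrod algebra. Call a Steenrod operation \emph{small} if its degree lies strictly between $0$ and $d$. The factorization of $\Theta$ by secondary operations has the following consequence.

\begin{thm}[Adams \cite{Adams}; Liulevicius \cite{Liu}; Shimada--Yamanoshita \cite{SY}]\label{thm:hopf}
If a class $u\in H^*X$ is annihilated by all small operations, then $\Theta u=\sum_k\theta_k\Phi_k$ for some small operations $\theta_k$ and some classes $\Phi_k\in H^*X$.
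\end{thm}

The theorem also holds for profinite spaces, since its hypothesis is then satisfied in some term of the inverse system.

\begin{lem}\label{lem:detect}
For every finite product $K$ of spaces $K_n$ with $n\geq1$ and every integer $D$, there is a map $BV\to K$ that is injective on cohomology in degrees at most $D$.
\end{lem}

\begin{proof}
This is well known. Since maps to $K$ can be added, it suffices to show that no nonzero class in $H^*K_n$ vanishes under all maps $BV\to K_n$. The classes that do so form a Hopf ideal, so a nonzero one of least degree would be primitive, and hence of the form $\theta\iota_n$. The description of excess in the Milnor basis~\cite{Kraines} shows that such classes are detected by sending $\iota_n$ to the products $w_1\cdots w_kv_{k+1}\cdots v_{k+l}$ with $k+2l=n$. \qed
\end{proof}

\section{Labelled complexes}\label{sec:labels}

We now describe a way to record a family of subcomplexes in a cohomology ring, and we compute the effect of $T_V$ on the result.

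\subsection{Labelled extensions}

\begin{defn}
An \emph{$N$-label} is a pointed complex $L$ of finite type whose cells, apart from the base point, have dimension at least $N\geq 3$.

Let $A$ be a finite complex with subcomplexes $A_1,\dots,A_r$, and let $\rho:A\to X$ be a cellular map. For $I\subseteq\{1,\dots,r\}$, set $A_I=\bigcap_{i\in I}A_i$, with $A_\emptyset=A$, and regard $L^I$ as a coordinate subspace of $L^r$. The \emph{labelled extension} of $X$ determined by these data is
$$X\langle L\rangle=X\cup_\rho\Big(\bigcup_I A_I\times L^I\Big),$$
where the inner union is formed in $A\times L^r$. For $I\neq\emptyset$, its \emph{$I$th stratum} is
$$Z_I=\bigcup_{I'\supseteq I}A_{I'}\times L^{I'\smallsetminus I}.$$
\end{defn}

The complex $X\langle L\rangle$ retracts onto $X$, and its other cells have dimension at least $N$. The stratum $Z_I$ is itself a labelled extension of $A_I$. There are evident maps
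$$L^I\times Z_I\longrightarrow X\langle L\rangle\longrightarrow L^r,$$
of which the second collapses $X$ to the base point.

\begin{ex}
We use two labels. The first is $L_N=B\Z/p\,/\,(B\Z/p)^{(N-1)}$, formed with the usual cell structure, for which $\wH^*L_N=H^{\geq N}B\Z/p$. The second, defined for even $N$, is $L'_N=BT/BT^{(N-1)}$. Its reduced cohomology is the ideal $(s_1,s_2)^{N/2}$ of $H^*BT=\F[s_1,s_2]$. Both labels have finitely generated cohomology algebras.
\end{ex}

\begin{lem}\label{lem:cohom}
There is an isomorphism of unstable modules
$$H^*X\langle L\rangle\cong H^*X\oplus\bigoplus_{I\neq\emptyset}H^*A_I\otimes(\wH^*L)^{\otimes I}.$$
The product of classes in the summands indexed by $I$ and $I'$, not both empty, is obtained by restricting to $A_{I\cup I'}$ and multiplying. In particular, $H^*(X\langle L\rangle,X)$ is a finitely generated $H^*L^r$-module if $H^*L$ is a finitely generated algebra.
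\end{lem}

\begin{proof}
The cellular cochain complex has a decomposition of the same form. Restriction to $A_{I'}\times L^{I'}$ is the evident map on the summands with $I\subseteq I'$ and is zero on the others. These restrictions and the restriction to $X$ are jointly injective, so they determine the products and the operations. \qed
\end{proof}

Fix a class of even degree in $\wH^*L$ that is not a zero divisor, namely a power of $v$ or of $s_1$ in our two examples. Its pullbacks $a_1,\dots,a_r\in H^*X\langle L\rangle$ along the $r$ maps to $L$ are the \emph{label classes}.

\begin{lem}\label{lem:faithful}
If $x\in H^*X\langle L\rangle$ is annihilated by a power of each label class, then $x\in H^*X$, and $\rho^*x$ vanishes on every $A_i$.
\end{lem}

\begin{proof}
If $i\in I$, then $a_i$ is not a zero divisor on $A_I\times L^I$. Hence $x$ vanishes on $A_I\times L^I$ for every nonempty $I$. \qed
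\end{proof}

\subsection{Recovering the strata}

Suppose that $L=L_N$. For $I\neq\emptyset$, let $V_I=(\Z/p)^I$, and let $e_I\in(T_{V_I}H^*L^r)^0$ be the characteristic function of the point induced by $BV_I\to L^I\subseteq L^r$. We use the same name for the images of $e_I$ in other algebras. Note that $e_Ie_{a_i}=e_I$ for $i\in I$.

The addition of $BV_I$ gives a map
$$BV_I\times BV_I\times Z_I\longrightarrow BV_I\times Z_I\longrightarrow X\langle L\rangle,$$
and hence, by adjunction, a morphism $T_{V_I}H^*X\langle L\rangle\to H^*(BV_I\times Z_I)$ that sends $e_I$ to $1$.

\begin{prop}\label{prop:T}
This morphism induces an isomorphism
$$e_IT_{V_I}H^*X\langle L\rangle\cong H^*(BV_I\times Z_I).$$
For $I\subseteq I'$, the morphism induced by $V_I\subseteq V_{I'}$ corresponds to the evident map $BV_{I'}\times Z_{I'}\to BV_I\times Z_I$.
\end{prop}

\begin{proof}
Consider first a single label. Let $\chi:V\to\Z/p$ be a character, and let $e_\chi$ be the characteristic function of the point of $H^*L$ that it induces. Distinct characters induce distinct points, as one sees by evaluating on $v^k$ and $v^{k+1}$ for large $k$. Apply $e_\chi T_V$ to the inclusion $\wH^*L\subset H^*B\Z/p$, whose cokernel is finite. We obtain
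$$e_\chi T_V\wH^*L=\begin{cases}H^*B\Z/p&\chi\neq0,\\ \wH^*L&\chi=0,\end{cases}
\qquad
e_\chi T_V\F=\begin{cases}0&\chi\neq0,\\ \F&\chi=0.\end{cases}$$

Now filter $H^*X\langle L\rangle$ and $H^*Z_I$ by the cardinality of the index $I'$ in Lemma~\ref{lem:cohom}. In the associated graded module, the $j$th label acts trivially on the summand indexed by $I'$ if $j\notin I'$. Since $T_{V_I}$ commutes with tensor products and fixes finite modules, $e_IT_{V_I}$ annihilates that summand unless $I'\supseteq I$, in which case it gives
$$H^*A_{I'}\otimes H^*BV_I\otimes(\wH^*L)^{\otimes(I'\smallsetminus I)}.$$
The morphism is therefore an isomorphism on associated graded modules, and the first assertion follows by exactness. The second is the naturality of the adjunction. \qed
\end{proof}

\section{Forcing the Steenrod operations}\label{sec:steenrod}

A ring isomorphism $H^*X'\cong H^*X$ transports to $H^*X$ a second action of the Steenrod algebra. In this section we show that a suitable labelled extension leaves essentially no choice for this action in low degrees. The Adem relations play no part in the argument.

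\begin{defn}
A \emph{Steenrod structure} on an algebra consists of linear maps $P'^i$ of degree $i\epsilon(p-1)$, for $i\geq0$, that satisfy the Cartan formula and the conditions
$$P'^0x=x,\qquad P'^ix=x^p\ \text{ if }\epsilon i=|x|,\qquad P'^ix=0\ \text{ if }\epsilon i>|x|,$$
together with a derivation $\beta'$ of degree $1$. If $p=2$, we require that $\beta'=P'^1$.
\end{defn}

On the cohomology of a space, we reserve the unprimed symbols for the usual operations. The next lemma is proved in \ref{app}.

\begin{lem}\label{lem:extend}
Let $R_0$ be a connected algebra, and let $R=R_0[s_1,s_2]$, where $|s_i|=2$. Let $h:H\to R$ be a morphism of algebras that maps an ideal of $H$ bijectively onto $(s_1,s_2)^\mu R$, for some $\mu\geq1$. For every Steenrod structure on $H$, there is a Steenrod structure on $R$ such that $h$ commutes with the operations.
\end{lem}

The lemma applies even when $H$ has no elements of low positive degree. It produces classes of degrees $1$ and $2$ in $R$, on which instability prescribes the operations $P'^i$.

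\begin{prop}\label{prop:steenrod}
Let $X$ be a simply connected complex, and let $W\subseteq X$ be a simply connected finite subcomplex. For every sufficiently large even $M$, there is a labelled extension $X^\sharp=X\langle L'_M\rangle$ with the following properties.
\begin{enumerate}
\item The map $\rho$ takes values in $W$, and $H^*W$ injects into the cohomology of one of the labelled subcomplexes.
\item Let $S\subseteq H^*X^\sharp$ be a subalgebra that contains $H^*(X^\sharp,X)$. For every Steenrod structure on $S$, there is $\lambda\in\F$ such that
$$(P'^ix)|_W=(P^ix)|_W\quad\text{and}\quad(\beta'x)|_W=\lambda(\beta x)|_W$$
for all $x\in S$ and all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $m=\max(\dim W,3)$, $D=p(m+2)+1$ and $K=\prod_{n=2}^{m+2}K_n$. Consider the following finite list of maps into $W\times K$:
\begin{enumerate}
\item[(a)] the map $W\times BV\to W\times K$ given by Lemma~\ref{lem:detect};
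\item[(b)] for each $n$, the inclusion of $W\times\prod_{j\neq n}K_j$;
\item[(c)] for $3\leq n\leq m$, the map from $K_2\times K_n$ that pulls $\iota_2,\iota_n,\iota_{n+2}$ back to $\iota_2,\iota_n,\iota_2\iota_n$, and whose other components are constant;
\item[(d)] for $2\leq n\leq m$ and $y\in H^nW$, a section $W\to W\times K$ that pulls $\iota_n$ back to $y$.
\end{enumerate}
Make these maps cellular and restrict them to $(D+1)$-skeleta. Let $A=A_0$ be the mapping cylinder of their sum, and let $A_1,\dots,A_r\subset A$ be their sources, which are connected and pairwise disjoint. Let $\rho:A\to W$ be the projection. Label $A_0,\dots,A_r$ by $L'_M$, where $M>D$. Property (1) holds for $A_0$.

We have $Z_{\{0,j\}}=A_j$. By Lemma~\ref{lem:cohom}, both morphisms
$$S\longrightarrow H^*(BT\times Z_{\{0\}})\longrightarrow H^*(BT\times BT\times A_j)$$
satisfy the hypothesis of Lemma~\ref{lem:extend}. The relevant ideals are the sums of the summands that involve the $0$th and the $j$th label, respectively. We thus obtain compatible Steenrod structures on all three algebras. In degrees at most $D$, the middle algebra is $H^*(BT\times W\times K)$, the first morphism is restriction to $W$, and the second is induced by the $j$th map in our list.

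Under (a), the class $\iota_n$ becomes a polynomial in classes of degree at most $\epsilon$. On such a polynomial, $P'^i$ and $P^i$ agree by instability and the Cartan formula. Since (a) is injective on cohomology in degrees at most $D$,
\begin{equation}\label{eq:P}
P'^i\iota_n=P^i\iota_n .
\end{equation}

Under (b), the class $\iota_n$ vanishes, and hence so does $\beta'\iota_n$. Thus $\beta'\iota_n$ lies in the ideal generated by $\wH^*K_n$. There are no classes of degree $1$, so $\beta'\iota_n=\lambda_n\beta\iota_n$ for some $\lambda_n\in\F$. Under (c), the class $\iota_{n+2}-\iota_2\iota_n$ vanishes. Applying $\beta'$, we find that
$$\lambda_{n+2}(\beta\iota_2\cdot\iota_n+\iota_2\cdot\beta\iota_n)=\lambda_2\,\beta\iota_2\cdot\iota_n+\lambda_n\,\iota_2\cdot\beta\iota_n$$
in $H^*(K_2\times K_n)$. Setting $\lambda=\lambda_2$, we conclude that
\begin{equation}\label{eq:beta}
\beta'\iota_n=\lambda\beta\iota_n\qquad(2\leq n\leq m).
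\end{equation}

Finally, let $x\in S$ have degree $n$. Assertion (2) is trivial unless $2\leq n\leq m$. In that case the classes $x$ and $\iota_n$ have the same image under the map (d) associated to $y=x|_W$. The same is then true of $P'^ix$ and $P'^i\iota_n$, and of $\beta'x$ and $\beta'\iota_n$. The assertion follows from \eqref{eq:P} and \eqref{eq:beta}. \qed
\end{proof}

\section{Functors that preserve cohomology}\label{sec:shadows}

In this section we study diagrams of profinite spaces that have the same cohomology as the diagram of all subcomplexes of a simplicial complex.

\begin{defn}
Let $A$ be a finite simplicial complex. An \emph{$N$-shadow} of $A$ is a functor $F$ from the poset of nonempty subcomplexes of $A$ to profinite spaces, together with natural morphisms of unstable algebras
$$c_C:H^*F(C)\longrightarrow H^*C$$
that are bijective in degrees less than $N$.
\end{defn}

A shadow is not required to send unions to pushouts. A cohomology ring sees restriction maps, but not connecting homomorphisms, so we could not verify such a condition in our application.

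\begin{lem}\label{lem:phi}
If $F$ is an $N$-shadow of $A$ and $N>\dim A$, then there is a natural transformation $\varphi_C:C\to F(C)$.
\end{lem}

\begin{proof}
For each simplex $\sigma$, the space $|F(\sigma)|$ is $(N-1)$-connected by (P4). The nerve of the poset of simplices has dimension $\dim A$, so the homotopy limit of these spaces is nonempty. A point of that limit is a natural transformation from the constant one-point diagram on the simplices. The homotopy left Kan extension of this diagram to all subcomplexes is $C\mapsto C$. \qed
\end{proof}

\begin{prop}\label{prop:shadow}
Let $Y$ be a connected finite simplicial complex. There exist a finite simplicial complex $A$, containing $Y$ as a retract, and an integer $N_0$ with the following property. For every $N$-shadow $F$ of $A$ with $N\geq N_0$, there is a map $Y\to F(Y)$ that induces $c_Y$.
\end{prop}

\begin{proof}
Replacing $Y$ by its wedge with a mod $p$ Moore space, we may assume that $\beta\neq0$ on $H^*Y$. The map that we obtain is the map $\varphi_Y$ of Lemma~\ref{lem:phi}, so by naturality the conclusion passes to the original complex.

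\medskip\noindent\emph{Step 1: a universal example.}
Let $n=d+2$. Let $K_n\to K=\prod_\theta K_{n+|\theta|}$ be the map with components $\theta\iota_n$, where $\theta$ runs through a basis of the small operations. Let $\Gamma\to K$ be the path fibration, with fibre $Q=\Omega K$, and let $E=K_n\times_K\Gamma$. The Serre exact sequence of $Q\to E\to K_n$ is valid through degree $n+d$. It shows that
\begin{equation}\label{eq:inj}
H^{n+i}E\longrightarrow H^{n+i}Q\quad\text{is injective for }0<i<d,
\end{equation}
and, since $\Theta$ is indecomposable, that $\Theta\iota_n\neq0$ in $H^*E$. By Theorem~\ref{thm:hopf},
\begin{equation}\label{eq:dec}
0\neq\Theta\iota_n=\sum_k\theta_k\Phi_k\quad\text{in }H^*E,\qquad n<|\Phi_k|<n+d.
\end{equation}

Consider the following three commutative squares, which we number $1$, $2$ and $3$.
$$
\begin{array}{ccc}Q&\to&\Gamma\\ \downarrow&&\downarrow\\ {*}&\to&K\end{array}
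\qquad
\begin{array}{ccc}\{0,1\}\times Q&\to&[0,1]\times Q\\ \downarrow&&\downarrow\\ Q&\to&S^1\times Q\end{array}
\qquad
\begin{array}{ccc}\{0,1\}&\to&[0,1]\\ \downarrow&&\downarrow\\ {*}&\to&S^1\end{array}
$$
The second projects to the third. It also maps to the first, by sending $(s,\gamma)$ to the initial segment of the loop $\gamma$ that ends at $\gamma(s)$. On $\{0,1\}\times Q$, this map is constant on the first copy of $Q$ and is the identity on the second. Together with the maps $Q\to E\to\Gamma$, $E\to K_n\to K$ and $*\to K_n$, these data form a commutative diagram indexed by a finite poset.

\medskip\noindent\emph{Step 2: the complex $A$.}
Let $D=n+d+3$. By induction over the poset, using mapping cylinders of maps into large skeleta, we construct a diagram of subcomplexes of a finite simplicial complex $A'$ and a termwise $D$-connected map to the diagram of Step~1. We denote by $\overline B$ the subcomplex that approximates a space $B$ of that diagram.

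Form the disjoint union of $A'$, $Y$, the tori $T^j$ and the products $Y\times K_j^{(j+1)}$, for $1\leq j\leq\dim Y$. Join these pieces by the mapping cylinders of the following maps:
\begin{itemize}
\item the maps $\overline{S^1}\to S^1\to T^j$ given by the coordinate circles;
\item the map $T^j\to\{*\}\times K_j^{(j+1)}$ that represents the top class;
\item for each $y\in H^jY$, a section $Y\to Y\times K_j^{(j+1)}$ that pulls $\iota_j$ back to $y$.
\end{itemize}
After simplicial approximation, the result is a finite simplicial complex $A$. It retracts onto $Y$ by a map that is constant on $A'$ and on the tori. Choose $N_0>\max(D,\dim A)$.

Let $F$ be an $N$-shadow with $N\geq N_0$, and choose $\varphi$ as in Lemma~\ref{lem:phi}. We identify $H^*F(C)$ with $H^*C$ in degrees less than $N$. Then $\varphi_C^*$ defines an endomorphism $\psi_C$ of the unstable algebra $H^*C$. These endomorphisms commute with restrictions, and hence with the maps whose cylinders we have attached. Restricting to vertices shows that $\psi_C$ is the identity on $H^0$. We must prove that $\psi_Y$ is the identity.

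Let $e$ generate $H^1\overline{S^1}$, and define $\lambda\in\F$ by $\psi(e)=\lambda e$.

\medskip\noindent\emph{Step 3: the scalar $\lambda$ is not zero.}
Suppose that $\lambda=0$. All cohomology groups in this step lie in degrees less than $D-1$. For $i=1,2,3$, apply $F$ to the approximation of the $i$th square, let $U_i$ be the pushout of the first three corners, and let $\kappa_i$ be the map from $U_i$ to the last corner. There are compatible maps $U_1\leftarrow U_2\to U_3$.

The transformation $\varphi$ maps the homotopy pushout of the approximation of the third square to $U_3$. This map is an isomorphism on $H^1$ by the Mayer--Vietoris sequence, because $\psi$ is the identity on $H^0$. It takes $\kappa_3^*e$ to $\lambda e$. Hence $\kappa_3^*e=0$, so that $\kappa_2^*(e\times1)=0$, and therefore $\kappa_2^*(e\times q)=0$ for all $q\in H^*Q$.

Let $z\in H^jK$, where $j\geq2$. The pullback of $z$ to $S^1\times Q$ has the form $e\times q$, so $\kappa_1^*z$ maps to zero in $H^jU_2$. Now the connecting map $\delta:H^{j-1}Q\to H^jU_1$ is bijective, and $\delta q$ maps to $\delta(0,q)\in H^jU_2$. The kernel of the latter connecting map is the diagonal of $H^{j-1}Q\oplus H^{j-1}Q$. Thus $H^jU_1\to H^jU_2$ is injective, and
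\begin{equation}\label{eq:kappa}
\kappa_1^*z=0.
\end{equation}

Choose maps $f_0:F(\overline{K_n})\to K_n$ and $f_1:F(\overline K)\to K$ that represent the fundamental classes. Since the morphisms $c_C$ preserve Steenrod operations, we can choose a homotopy between the two resulting maps $F(\overline{K_n})\to K$. The restriction of $f_1$ to $F(\overline\Gamma)$ is null. A nullhomotopy of it determines a map
$$g:F(\overline E)\longrightarrow E\quad\text{such that}\quad g^*\iota_n=\iota_n.$$
The restriction of $f_0$ to $F(\overline{*})$ is null as well. A nullhomotopy of it factors the restriction of $g$ to $F(\overline Q)$ through the fibre $Q\subset E$. The resulting map $F(\overline Q)\to\Omega K$ is the difference of the two nullhomotopies of $f_1|_{F(\overline Q)}$. Under $\delta$, its components correspond up to sign to those of $f_1\kappa_1$, which vanish by \eqref{eq:kappa}. So $g$ is null on $F(\overline Q)$.

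It follows that each class $g^*\Phi_k\in H^*F(\overline E)=H^*E$ restricts to zero in $H^*Q$, and hence is zero by \eqref{eq:inj}. Applying $g^*$ to \eqref{eq:dec} gives $\Theta\iota_n=0$ in $H^*E$, a contradiction.

\medskip\noindent\emph{Step 4: conclusion.}
Restriction to the coordinate circles shows that $\psi$ is multiplication by $\lambda$ on $H^1T^j$, and hence by $\lambda^j$ on $H^jT^j$. In $H^j(Y\times K_j^{(j+1)})$, write $\psi(\iota_j)=y_0+\mu\iota_j$, where $y_0\in H^jY$ and $\mu\in\F$. The section associated to $y=0$ shows that $y_0=0$, and the torus shows that $\mu=\lambda^j$. The remaining sections then give $\psi_Y(y)=\lambda^jy$ for all $y\in H^jY$. Since $\psi_Y$ commutes with the nonzero operation $\beta$, and $\lambda\neq0$, we have $\lambda=1$. \qed
\end{proof}

\section{Cohomological rigidity}\label{sec:rigid}

We now combine the three preceding sections. We first construct an extension of $Y$ whose cohomology ring forces the existence of a map out of $Y$, and then deduce the theorems of the introduction.

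\subsection{Forcing a map}

The extension will be glued to other spaces, so we need a condition weaker than an isomorphism of cohomology rings.

\begin{defn}
Let $Y$ be a retract of $Y^+$, and let $J=H^*(Y^+,Y)$. A morphism of algebras $h:H\to H^*Y^+$ is \emph{admissible} if its image contains $J$, and if every $a\in J$ of even degree has a preimage $\tilde a$ such that each element of $\ker h$ is annihilated by a power of $\tilde a$.
\end{defn}

\begin{thm}\label{thm:force}
Let $Y$ be a simply connected finite complex, and let $N\geq3$. There is a complex $Y^+$ of finite type, obtained from $Y$ by attaching cells of dimension at least $N$ and retracting onto $Y$, with the following properties.
\begin{enumerate}
\item The algebra $H^*Y^+$ is finitely generated.
\item For every space $X'$ and every admissible morphism $h:H^*X'\to H^*Y^+$, there exist $\mu\in\F^\times$ and a map $Y\to\widehat{X'}$ that induces $x\mapsto h(t_\mu x)|_Y$.
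\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the construction.}
If $p=2$, let $G$ be a point. If $p$ is odd, let $G$ be the $N$-fold suspension of the $(2p^2+1)$-skeleton of the $3$-connected cover of $S^3$. The cohomology of that cover is $\F[x]\otimes\Lambda(\beta x)$, where $|x|=2p$. Hence there is a class $u\in \wH^*G$ such that
\begin{equation}\label{eq:G}
P^pu\neq0\quad\text{and}\quad H^{|u|+2j(p-1)}G=0\ \text{ for }0<j<p.
\end{equation}

Set $Y_1=Y\vee G$. Apply Proposition~\ref{prop:shadow} to a simplicial model of $Y_1$, obtaining $A$, $N_0$ and a retraction $\rho:A\to Y_1$. Let $A_1,\dots,A_r$ be all the nonempty subcomplexes of $A$, and let
$$Y_2=Y_1\langle L\rangle,\qquad L=L_{N'},\quad N'=\max(N,N_0).$$
By Lemma~\ref{lem:cohom}, the algebra $\F\oplus H^*(Y_2,Y)$ is finitely generated. Choose $b\geq\dim Y_1$ that bounds the degrees of its generators, and let $W$ be the $(pb+2)$-skeleton of $Y_2$. Finally, let $Y^+=Y_2^\sharp$ be given by Proposition~\ref{prop:steenrod} for this $W$, with $M>\max(N,pb+2)$. Property (1) follows from Lemma~\ref{lem:cohom}.

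Let $h$ be admissible. Write $S$ for its image, and set
$$S_2=S\cap H^*Y_2=(S\cap H^*Y)\oplus H^*(Y_2,Y).$$

\medskip\noindent\emph{Step 2: the operations of $X'$ descend to $S$.}
Suppose that $y\in H^*Y^+$ is annihilated by a power of every label class of both extensions. Applying Lemma~\ref{lem:faithful} to $Y^+$, we find that $y\in H^*Y_2$ and $y|_W=0$. Applying it to $Y_2$, we find that $y\in H^*Y_1$. Since $Y_1\subseteq W$, it follows that $y=0$.

Now let $x\in\ker h$, let $\theta$ be a Steenrod operation, and let $a$ be a label class. If $q$ is a sufficiently large power of $p$, then
$$\tilde a^q\,\theta x=\theta(\tilde a^qx)=0.$$
By the preceding paragraph, $h(\theta x)=0$. Thus $S$ is a quotient unstable algebra of $H^*X'$. We denote its operations by $P'^i$ and $\beta'$.

The algebra $S_2$ is generated in degrees at most $b$, and $H^*Y^+\to H^*W$ is injective in degrees at most $pb+1$. Proposition~\ref{prop:steenrod} and the Cartan formula therefore give $\lambda\in\F$ such that
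\begin{equation}\label{eq:ops}
P'^i=P^i\quad\text{and}\quad\beta'=\lambda\beta\quad\text{on }S_2.
\end{equation}
In particular, $S_2$ is an unstable subalgebra of $S$. If $p=2$, then $\lambda=1$.

Let $a$ be one of the label classes of $Y_2$. It acts nilpotently on $S/S_2=H^*(Y^+,Y_2)$, because it acts through $H^*W$. Applying Lemma~\ref{lem:torsion} to $\ker h$ and to $S/S_2$, we obtain isomorphisms
\begin{equation}\label{eq:T}
e_{\tilde a}T_VH^*X'\xrightarrow{\ \cong\ }e_aT_VS\xleftarrow{\ \cong\ }e_aT_VS_2
\end{equation}
for every $V$. By (P2), these algebras are the cohomology of a summand of $\Map(BV,\widehat{X'})$.

\medskip\noindent\emph{Step 3: the Bockstein does not vanish.}
Suppose that $p$ is odd and that $\lambda=0$. Let $H_0$ be the algebra $H^*G$ with its usual reduced powers and with zero Bockstein. It is an unstable algebra, being a quotient of $S_2$. Let $a$ be the label class of the subcomplex $Y_1\subseteq A$, and let $V=\Z/p$. Restrict along $B\Z/p\times G\to L\times Y_1\to Y_2$, and then set $w=0$. By \eqref{eq:ops}, this defines a morphism of unstable algebras
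$$S_2\longrightarrow\F[v]\otimes H_0\subset H^*BV\otimes H_0,$$
which sends $a$ to a power of $v$. By adjunction, the restriction $S_2\to H_0$ factors through $e_aT_VS_2$.

All small operations annihilate $u$ in $S_2$, by \eqref{eq:G} and \eqref{eq:ops}. Since $e_aT_VS_2$ is the cohomology of a profinite space, Theorem~\ref{thm:hopf} applies to the image of $u$ there. Mapping to $H_0$, we obtain a relation $P^pu=\sum\theta_k\Phi_k$ in $H_0$, where we may take the $\theta_k$ to be small monomials in $\beta$ and the $P^i$. The monomials that involve $\beta$ act as zero. For the others, $\Phi_k$ lies in one of the groups that vanish in \eqref{eq:G}. Hence $P^pu=0$, which contradicts \eqref{eq:G}.

Thus $\lambda\neq0$. The automorphisms $t_\mu$ commute with the $P^i$, so replacing $h$ by $ht_{1/\lambda}$ reduces us to the case $\lambda=1$.

\medskip\noindent\emph{Step 4: a shadow of $A$.}
Now $S_2\subseteq H^*Y_2$ is an inclusion of unstable algebras with finite cokernel. For each nonempty $I\subseteq\{1,\dots,r\}$, consider the points $H^*X'\to H^*BV_I$ that factor through $S$ and restrict on $H^*L^r$ to the point that defines $e_I$. By \eqref{eq:T}, they determine a summand $\mathcal M(I)$ of $\Map(BV_I,\widehat{X'})$. By Lemma~\ref{lem:torsion} and Proposition~\ref{prop:T},
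$$H^*\mathcal M(I)\cong e_IT_{V_I}S_2\cong e_IT_{V_I}H^*Y_2\cong H^*(BV_I\times Z_I).$$
If $I\subseteq I'$, then restriction along $BV_I\to BV_{I'}$ carries $\mathcal M(I')$ to $\mathcal M(I)$, and its effect on cohomology is given by Proposition~\ref{prop:T}. So $\mathcal M$ is a contravariant functor on nonempty subsets.

For each $i$, choose a map $\mathcal M(\{i\})\to B\Z/p$ that represents $w\times1$. These choices determine a natural transformation
$$\mathcal M(I)\longrightarrow\prod_{i\in I}\mathcal M(\{i\})\longrightarrow BV_I.$$
By (P3), its fibre $\mathcal F(I)$ has cohomology $H^*Z_I$, naturally in $I$.

For a nonempty subcomplex $C\subseteq A$, let $I(C)=\{i\mid C\subseteq A_i\}$, so that $A_{I(C)}=C$. Set $F(C)=\mathcal F(I(C))$, and let $c_C$ be restriction along $C\subseteq Z_{I(C)}$. Then $F$ is an $N'$-shadow of $A$. Proposition~\ref{prop:shadow} provides the first map in the composite
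$$Y_1\longrightarrow F(Y_1)\longrightarrow \mathcal M(I(Y_1))\longrightarrow\widehat{X'},$$
in which the last map is evaluation at the base point. In degrees at most $\dim Y_1$ we have $S=S_2$, so the composite induces $h$ followed by restriction to $Y_1$. Its restriction to $Y$ is the required map. \qed
\end{proof}

\subsection{Rigid spaces}

The following statement is the precise form of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:rigid}
Let $Y$ be a simply connected finite complex, and let $N\geq3$. There is a complex $X$ of finite type, obtained from $Y$ by attaching cells of dimension at least $N$ and retracting onto $Y$, with the following property. For every prime $p$, every space $X'$ and every isomorphism of graded rings
$$\alpha:H^*(X';\F)\longrightarrow H^*(X;\F),$$
there is an equivalence $X^\wedge_p\to X'^{\wedge}_p$ that induces $\alpha t_\mu$ for some $\mu\in\F^\times$.
\end{thm}

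\begin{proof}
Choose a sequence of primes $p_1,p_2,\dots$ in which every prime occurs infinitely often, and set $n_k=N+\dim Y+k$. Let $X_0=Y$. Given $X_{k-1}$, let $Y_k$ be its $n_k$-skeleton. Let $Y_k^+$ be given by Theorem~\ref{thm:force} at the prime $p_k$, with new cells of dimension greater than $n_k$. Set
$$X_k=X_{k-1}\cup_{Y_k}Y_k^+,\qquad X=\bigcup_kX_k.$$
Then $X$ is of finite type, its $n_k$-skeleton is $Y_k$, and it retracts onto each $X_k$.

Fix $p$, and let $k$ be such that $p_k=p$. We claim that the restriction $H^*X\to H^*Y_k^+$ is admissible. Writing $J_l=H^*(Y_l^+,Y_l)$, we use the retractions to obtain a decomposition
$$H^*X=H^*X_{k-1}\oplus J_k\oplus\bigoplus_{l>k}J_l .$$
The restriction is the identity on $J_k$. Its kernel is the sum of the $J_l$ for $l>k$ and of the kernel of $H^*X_{k-1}\to H^*Y_k$. The latter summand is annihilated by $J_k$. An element of $J_k$ acts on $J_l$ through the finite algebra $H^*Y_l$, and hence nilpotently. This proves the claim.

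By Theorem~\ref{thm:force}, for each such $k$ there exist $\mu_k\in\F^\times$ and a map $Y_k\to\widehat{X'}$ that induces $x\mapsto\alpha(t_{\mu_k}x)|_{Y_k}$. Some value $\mu$ occurs for infinitely many $k$. For every $k$, the classes that induce $x\mapsto\alpha(t_\mu x)|_{Y_k}$ therefore form a nonempty closed subset of $[Y_k,|\widehat{X'}|]$. By (P5) and compactness, there is a map $X\to\widehat{X'}$ that induces $\alpha t_\mu$. By (P1), it gives an equivalence $X^\wedge_p\to X'^{\wedge}_p$. \qed
\end{proof}

\begin{rmk}
The scalar $\mu$ cannot be omitted. If $\beta\neq0$ and $\mu\neq1$, then the ring automorphism $t_\mu$ does not commute with $\beta$, so it is not induced by a map.
\end{rmk}

We record what the theorem says about the strongly homotopy morphisms and the realizability question of~\cite{HS}. Chains and cochains have coefficients in $\F$.

\begin{cor}
Let $X$ be as in Theorem~\ref{thm:rigid}.
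\begin{enumerate}
\item After composition with some $t_\mu$, every ring isomorphism $H^*X'\to H^*X$ is induced by a strongly homotopy multiplicative map from $C^*X'$ to $C^*X$.
\item Among the quasi-isomorphism classes of differential graded algebras with cohomology ring $H^*X$, exactly one contains the cochain algebra of a space.
\item If $C^*Y$ is not formal, then the cocommutative chain coalgebra $(H_*X,0)$ is not quasi-isomorphic to the chains on any space.
\end{enumerate}
\end{cor}

\begin{proof}
Since $H^1X'=0$, the map $X'\to X'^\wedge_p$ is an isomorphism in cohomology~\cite[VII.3.2]{BK}, and the same holds for $X$. The theorem thus provides a zigzag of quasi-isomorphisms of algebras between $C^*X'$ and $C^*X$, which proves (2). Over a field, such a zigzag yields a strongly homotopy multiplicative map with the same effect on cohomology~\cite{Munkholm}, which proves (1). If $(H_*X,0)$ were realizable, then $C^*X$ would be formal by (2), and so would be its retract $C^*Y$. \qed
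\end{proof}

\subsection{Finitely generated algebras}

A single application of Theorem~\ref{thm:force} gives Theorem~\ref{thm:B}.

\begin{thm}\label{thm:noeth}
Let $Y$, $N$ and $Y^+$ be as in Theorem~\ref{thm:force}. If $H^*X'\cong H^*Y^+$ as graded rings, then there is an $(N-1)$-connected map $Y^\wedge_p\to X'^\wedge_p$.
\end{thm}

\begin{proof}
An isomorphism is admissible, so there is a map $Y^\wedge_p\to X'^\wedge_p$ whose relative cohomology vanishes in degrees less than $N$. Both spaces are simply connected and $p$-complete, and the assertion follows from the mod $p$ Hurewicz theorem. \qed
\end{proof}

Finally, let $Y_0$ and $Y_1$ be simply connected finite complexes. Apply Theorem~\ref{thm:force} to each of them, with $N\geq\dim Y_1+3$, and write $H^*Y_i^+=H^*Y_i\oplus J_i$. For a morphism of algebras $f:H^*Y_0\to H^*Y_1$, define
$$H_f=H^*Y_0\oplus J_0\oplus J_1,$$
where $J_0J_1=0$, where $H^*Y_0$ acts on $J_1$ through $f$, and where the other products are those of $H^*Y_0^+$ and $H^*Y_1^+$. The algebra $\F\oplus J_1$ has finite codimension in $H^*Y_1^+$ and is therefore finitely generated. Hence so is $H_f$.

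\begin{thm}\label{thm:maps}
The algebra $H_f$ is the mod $p$ cohomology ring of a space if and only if $ft_\mu$ is induced by a map $Y_1\to(Y_0)^\wedge_p$ for some $\mu\in\F^\times$.
\end{thm}

\begin{proof}
Suppose that $g:Y_1\to(Y_0)^\wedge_p$ induces $ft_\mu$. The homotopy pushout of $(Y_0^+)^\wedge_p\leftarrow Y_1\to Y_1^+$ has cohomology ring $H_{ft_\mu}$. This ring is isomorphic to $H_f$, by the map that is $t_\mu$ on $H^*Y_0^+$ and the identity on $J_1$.

Conversely, suppose that $H^*X'=H_f$. The morphism $H_f\to H^*Y_0^+$ that annihilates $J_1$ is admissible, since $J_0J_1=0$. The morphism $H_f\to H^*Y_1^+$ given by $(y,j_0,j_1)\mapsto(fy,j_1)$ is admissible as well, since $J_1$ annihilates its kernel $\ker f\oplus J_0$. Theorem~\ref{thm:force} gives maps $g_i:Y_i\to X'^\wedge_p$ that induce $t_{\mu_0}$ and $ft_{\mu_1}$, respectively, on the subalgebra $H^*Y_0\subset H_f$. As in the preceding proof, the completion of $g_0$ is $(N-1)$-connected. Hence $g_1$ lifts to a map $Y_1\to(Y_0)^\wedge_p$, and this lift induces $ft_{\mu_1/\mu_0}$. \qed
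\end{proof}

\begin{rmk}
Our results concern $p$-completions, and the cohomology ring of the space $X$ of Theorem~\ref{thm:rigid} is built in infinitely many stages. We do not know whether, for a fixed prime, a rigid space retracting onto $Y$ can always be chosen with finitely generated cohomology, nor whether the algebra of Theorem~\ref{thm:B} can be chosen finite dimensional.
\end{rmk}

\appendix

\section{Proof of Lemma \ref{lem:extend}}\label{app}

Let $J\subseteq H$ be the given ideal, and let $a_i\in J$ be the element such that $h(a_i)=s_i^\mu$. The product of $a_i$ with an element of $\ker h$ lies in $J\cap\ker h=0$, and $s_i^\mu R\subseteq h(J)$. Therefore $h$ induces isomorphisms
$$H[a_i^{-1}]\cong R[s_i^{-1}]\qquad(i=1,2).$$

The total operation $P'=\sum_jP'^j\tau^j:H\to H[[\tau]]$ is a ring homomorphism, and $P'(a_i)$ has constant term $a_i$. Hence $P'$ extends uniquely to a ring homomorphism $R[s_i^{-1}]\to R[s_i^{-1}][[\tau]]$. The derivation $\beta'$ also extends uniquely. By uniqueness, the extensions for $i=1$ and $i=2$ agree in $R[(s_1s_2)^{-1}]$. Since
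$$R=R[s_1^{-1}]\cap R[s_2^{-1}],$$
they restrict to operations on $R$. These commute with $h$, satisfy the Cartan formula, and have $P'^0=\mathrm{id}$. It remains to verify the two instability conditions.

For $z\in H$, let $\ell(z)=\lfloor|z|/\epsilon\rfloor$, and consider the form
$$\widetilde P(z)=\sum_{j=0}^{\ell(z)}h(P'^jz)\,\sigma^{\ell(z)-j}\tau^j\ \in\ R[\sigma,\tau].$$
Give $\sigma$ the internal degree $\epsilon(p-1)$ and $\tau$ the internal degree $0$. Then $\widetilde P(z)$ is homogeneous both for the internal degree and as a form in $\sigma$ and $\tau$. Set $G_i=\widetilde P(a_i)$. This element is central, and its coefficients of the pure powers of $\sigma$ and of $\tau$ are $s_i^\mu$ and $s_i^{\mu p}$, respectively.

We claim that the first Koszul homology of $(G_1,G_2)$ on $R[\sigma,\tau]$ vanishes. Let $\overline G_i\in\F[s_1,s_2,\sigma,\tau]$ be the reduction of $G_i$ modulo the augmentation ideal of $R_0$. A common factor of $\overline G_1$ and $\overline G_2$ is again homogeneous in both senses, say of degree $k$ as a form. Its coefficient of $\sigma^k$ divides both $s_1^\mu$ and $s_2^\mu$, and its coefficient of $\tau^k$ divides both $s_1^{\mu p}$ and $s_2^{\mu p}$. These two coefficients are thus nonzero scalars, and internal homogeneity forces $k=0$. So $\overline G_1$ and $\overline G_2$ are coprime and form a regular sequence. Now filter $R[\sigma,\tau]$ by the ideals generated by $R_0^{\geq j}$. The filtration is finite in each internal degree, and its quotients are free $\F[s_1,s_2,\sigma,\tau]$-modules on which $G_i$ acts as $\overline G_i$. The claim follows.

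Let $x\in R$, and let $x_i\in J$ be the element such that $h(x_i)=xs_i^\mu$. Then $x_1a_2=x_2a_1$, so that
$$\widetilde P(x_1)\,G_2=\widetilde P(x_2)\,G_1 .$$
By the claim, $\widetilde P(x_1)=\Psi G_1$ for a form $\Psi\in R[\sigma,\tau]$ of degree $\lfloor|x|/\epsilon\rfloor$. Setting $\sigma=1$, we obtain
$$P'(x)\,G_1(1,\tau)=\Psi(1,\tau)\,G_1(1,\tau)$$
in $R[[\tau]]$. The constant term of $G_1(1,\tau)$ is not a zero divisor, so $P'(x)=\Psi(1,\tau)$. Thus $P'^jx=0$ when $\epsilon j>|x|$. If $\epsilon j=|x|$, then comparing the coefficients of the highest power of $\tau$ gives
$$P'^j(x)\,s_1^{\mu p}=(xs_1^\mu)^p,$$
whence $P'^jx=x^p$. \qed

\end{document}
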